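\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}

\title{Sharp Keller and Lieb--Thirring inequalities on metric graphs
through pieces of soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
On a metric graph with Kirchhoff conditions we estimate the negative
eigenvalues $E_n$ of $-\Delta-V$ in terms of $\int V^{\gamma+1/2}$, in the
range $1/2\le\gamma\le3/2$, where the sharp constant $L_\gamma$ of the line
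is attained by a soliton.

\noindent
We prove that $|E_n|^\gamma$ obeys the bound with constant
$L_\gamma/(n-\frac12\min\{n,d\})$, where $d$ is the number of dead ends of
the graph. Neither the cycles nor the lengths enter, and the constant is
optimal when the dead ends, if any, are terminal edges. On trees with no
dead end we prove that the Lieb--Thirring inequality for the whole sum holds
with the constant of the line, for every $\gamma\ge1/2$. This settles the
open case of star graphs with an odd number of edges.

\noindent
For the first result we compare $n$ functions at once, on each edge, with
pieces of soliton. This leaves a finite-dimensional concave problem for
matrices. For the second we unfold the tree onto a line.
\end{abstract}

\section{Introduction}

The study of how much binding a potential $V\ge0$ of given $L^p$-norm can
produce goes back to Keller \cite{keller}. On the line, the lowest
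eigenvalue of $-d^2/dx^2-V$ satisfies
\begin{equation}\label{keller}
|E_1|^\gamma\le L_\gamma\int V^{\gamma+1/2}dx ,
\end{equation}
and for $\gamma>1/2$ equality holds when the eigenfunction is a soliton of
the nonlinear Schr\"odinger equation (NLS). Lieb and Thirring \cite{lt}
conjectured that for $\gamma\le3/2$ the same constant bounds
$\sum_n|E_n|^\gamma$. The endpoints have long been known \cite{lt,hlt}. The
case $\gamma=1$ was recently proved by Read and Schulz \cite{rs}, and the
whole range in \cite{oa1,oa2}.

Much less is known on metric graphs. Ekholm, Frank and Kova\v r\'ik
\cite{efk} treated regular trees, without sharp constants. Demirel and
Harrell \cite{dh} obtained the constant of the line on trees for
$\gamma\ge2$, and showed that it can fail on other graphs. Star graphs were
studied by Exner, Laptev and Usman \cite{elu} and by Demirel-Frank
\cite{df}. She proved that a star with an even number of edges has the
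Lieb--Thirring constant of the line. For an odd number of edges she obtained
this for radial potentials only, and the general case with $\gamma<2$ was
left open.

Here we consider connected graphs $\G$, with Kirchhoff conditions at all
vertices except for a possibly empty set of Dirichlet vertices. Following
Adami, Serra and Tilli \cite{ast}, we say that $\G$ satisfies {\em
assumption} (H) if, after the removal of any one edge, every connected
component is noncompact or contains a Dirichlet vertex. The {\em number of
dead ends} $d$ is the least number of halflines that must be attached to
$\G$ for (H) to hold. A {\em terminal edge} is an edge ending at a Kirchhoff
vertex of degree one; on a tree, $d$ is the number of terminal edges. We set
$E_n=0$ if there are fewer than $n$ negative eigenvalues. Our first result
is the following.

\medskip
\noindent
{\bf Theorem 1.} {\em Let $\G$ be noncompact or have a Dirichlet vertex, and
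let $1/2\le\gamma\le3/2$. Then, for every $V\ge0$ and every $n\ge1$,
\begin{equation}\label{main}
|E_n|^\gamma\ \le\ \frac{L_\gamma}{n-\frac12\min\{n,d\}}
\int_\G V^{\gamma+1/2}dx .
\end{equation}
If $\G$ has at least $\min\{n,d\}$ terminal edges, the constant is optimal,
whatever the lengths. In particular, it is optimal on all trees and on all
graphs satisfying {\rm (H)}.}
\medskip

For $n=1$ this follows from the rearrangement arguments of \cite{ast}. For
$n>1$ the natural approach is to apply that case to each nodal domain.
However, on a graph with $\beta$ independent cycles a generic $n$-th
eigenfunction is only guaranteed to have $n-\beta$ nodal domains
\cite{berk}. Theorem 1 shows that the cycles cost nothing.

The proof starts from an idea of Adami, Cacciapuoti, Finco and Noja
\cite{acfn}. In order to study the stability of standing waves on a star
graph, they replace a function on each halfline by the piece of soliton with
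the same mass and the same value at the vertex. The energy decreases, and
only finitely many variables remain. We apply this principle on every edge,
and to $n$ functions at once. The mass of an edge becomes an $n\times n$
matrix, and the action on that edge is bounded below in terms of this matrix
and of the values at the two ends. The reduced problem is concave, and can
be solved by induction on the number of cycles. The outcome is a statement
on the NLS action.

\medskip
\noindent
{\bf Theorem 1'.} (Variational version) {\em Let $\G$ satisfy {\rm (H)} and
let $r\ge1$. If $u:\G\to\C^n$ is a test function such that
$r\int_\G|u|^{2r-2}uu^*dx=2I$, then
$$
S(u):=\int_\G\big(|u'|^2+|u|^2-|u|^{2r+2}\big)dx
\ \ge\ n\int_{-1}^1(1-s^2)^{1/r}ds .
$$
The right-hand side is $n$ times the action of the soliton on the line.}
\medskip

A second step in \cite{acfn} joins two halflines into a line, where the
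result is already known. An odd number of edges cannot be paired in this
way. We show that two copies of them can, if the copies are suitably mixed,
and that on a tree this can be done at all vertices simultaneously. Let
$\Lambda_\gamma(\G)$ be the best constant in
\begin{equation}\label{LT}
\sum_n|E_n|^\gamma\ \le\ \Lambda_\gamma(\G)\int_\G\Tr V^{\gamma+1/2}dx
\end{equation}
for matrix potentials $V\ge0$ of arbitrary finite size.

\medskip
\noindent
{\bf Theorem 2.} {\em Let $\T$ be a tree with no terminal edge. Then
$\Lambda_\gamma(\T)=\Lambda_\gamma(\R)$ for every $\gamma\ge1/2$. In
particular, \eqref{LT} holds on $\T$ with the sharp constant $L_\gamma$ for
$1/2\le\gamma\le3/2$. Moreover, for every $\gamma\ge1/2$, every star with at
least two halflines has the same scalar Lieb--Thirring constant as the line.}
\medskip

The identity in Theorem 2 is proved from scratch; its consequences use the
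value of $\Lambda_\gamma(\R)$ recalled in Section \ref{setting}. We do not
prove the bound on the whole sum for general graphs with cycles. For
$\gamma<3/2$ we do not know whether (H) is enough for it.

Some further ideas come from earlier work. Cumulative mass was used in this
context by Benguria and Loss \cite{bl}, and a cumulative mass matrix in
\cite{rs}. Bounding the action by completing a square along a path of
matrices, with the primitive of $(1-s^2)^{1/r}$ as a boundary term, is the
method of \cite{oa1,oa2} on the line. There the path solves a penalized
equation. Our path is explicit and monotone, which is what allows us to
cross cycles. For $n=r=1$, Proposition \ref{ears} amounts to the
Saint-Venant inequality of Mugnolo and Pl\"umer \cite{mp} for doubly
connected graphs.

The paper is organized as follows. Section \ref{setting} fixes the notation
and recalls the results we use. Section \ref{pieces} reduces the action to a
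function of finitely many matrices, and Section \ref{finite} solves the
reduced problem. Theorems 1 and 1' are proved in Section \ref{single}, and
Theorem 2 in Section \ref{trees}.

\section{Setting, notation, known results}\label{setting}

Graphs are connected and locally finite. They may have loops, multiple edges
and infinitely many edges. We cut each halfline into unit intervals, so all
edges are bounded, and ``noncompact'' means that there are infinitely many
of them.

The space $\D$ of {\em test functions} consists of the continuous functions
on $\G$ that are $H^1$ on each edge, vanish on all but finitely many edges,
and vanish at the Dirichlet vertices. For $V\ge0$ in $L^{\gamma+1/2}(\G)$ we
put
$$
h[f]=\int_\G\big(|f'|^2-f^*Vf\big)dx,\qquad
E_n=\min\Big\{0,\ \inf_{\substack{Y\subset\D\\ \dim Y=n}}\
\max_{0\ne f\in Y}\frac{h[f]}{\|f\|_2^2}\Big\}.
$$
By the min-max principle these are the usual negative eigenvalues, but only
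the definition will be needed. Potentials are scalar, except in Theorem 2.
Inequalities between Hermitian matrices are meant in the sense of forms.

We now list the facts used below.

\smallskip
1. For $1/2<\gamma\le3/2$ set $r=(\gamma-1/2)^{-1}\ge1$ and
$p=\gamma+1/2=1+1/r$. The {\em soliton} $\phi(x)=\sech^{1/r}(rx)$ solves
$$
-\phi''+\phi=V_0\phi,\qquad V_0=(r+1)\phi^{2r},
$$
and its action on the line is $b:=\int_{-1}^1(1-s^2)^{1/r}ds$. Young's
inequality reads
\begin{equation}\label{young}
vt-t^{r+1}\le Dv^p\quad(v,t\ge0),\qquad D=r(r+1)^{-p},
\end{equation}
with equality if $v=(r+1)t^r$. Keller's constant is $L_\gamma=D/b$, and
$L_{1/2}=\lim_{\gamma\downarrow1/2}L_\gamma=1/2$. The equality case of
\eqref{young} gives
\begin{equation}\label{V0}
L_\gamma\int_\R V_0^p\,dx=1 .
\end{equation}

\smallskip
2. On the line, $\Lambda_\gamma(\R)$ equals the best scalar constant for
every $\gamma\ge1/2$, and it equals $L_\gamma$ for $1/2\le\gamma\le3/2$. See
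\cite{hlw} for $\gamma=1/2$, \cite{lw} for $\gamma\ge3/2$, \cite{rs} for
$\gamma=1$, and \cite[Theorem 1.1]{oa2} for $1/2<\gamma<3/2$. This is used
only for the last two sentences of Theorem 2.

\smallskip
3. For $r\ge1$ the map $X\mapsto X^{1/r}$ is monotone and concave on
nonnegative matrices, and $X\mapsto X^2$ is convex on Hermitian matrices
\cite[Chapter V]{bhatia}. Therefore
$$
m(A):=(I-A^2)^{1/r}
$$
is an even and concave matrix function on $\{-I\le A\le I\}$.

\smallskip
4. A finite connected multigraph with no bridge can be built from any one of
its vertices by successively adding {\em ears}. An ear is a path whose two
endpoints, possibly equal, have already been built, and whose edges and
interior vertices are new. Indeed, a new edge touching the part already
built lies on a cycle, and we follow that cycle until it first returns.

\section{Reduction to pieces of soliton}\label{pieces}

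Fix $r\ge1$, and let $u\in\D^n$ be a column of $n$ test functions.

\begin{definition}
The {\em mass matrix} of $u$ on the edge $e$ is
$$
Z_e=r\int_e|u|^{2r-2}uu^*dx\ \ge0 ,
$$
and its total mass is $Z(u)=\sum_eZ_e$.
\end{definition}

The total mass can be normalized by a change of basis. This is Lewis's lemma
\cite{lewis}, whose short proof we include.

\begin{lemma}\label{lewis}
Every $n$-dimensional subspace of $\D$ has a basis $u=(u_1,\dots,u_n)^T$
with $Z(u)=2I$.
\end{lemma}

\begin{proof}
Given a basis $w$, the map $C\mapsto\|Cw\|_{L^{2r}}$ is a norm on $n\times
n$ matrices. Hence it attains its minimum on $\{\det C=1\}$; let $u=Cw$ at a
minimizer. For Hermitian $H$ with $\Tr H=0$,
$$
0=\frac d{dt}\Big|_{t=0}\int_\G|e^{tH}u|^{2r}dx=2\Tr\big(HZ(u)\big).
$$
So $Z(u)$ is a positive multiple of $I$, and it suffices to multiply $u$ by
a constant.
\end{proof}

Let $J(s)=\int_0^s(1-t^2)^{1/r}dt$. For Hermitian $X$ and $Z\ge0$ such that
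$-I\le X\pm Z/2\le I$, we define the {\em reduced action}
\begin{equation}\label{F}
F(X,Z)=\Tr J(X+Z/2)-\Tr J(X-Z/2)=\int_{-1/2}^{1/2}\Tr\big(Z\,m(X+tZ)\big)dt .
\end{equation}

\begin{proposition}\label{edge}
Let $e=[0,\ell]$ be an edge. If $X$ is Hermitian and $A^\pm:=X\pm Z_e/2$ lie
between $-I$ and $I$, then
\begin{multline}\label{edgebound}
\int_0^\ell\big(|u'|^2+|u|^2-|u|^{2r+2}\big)dx\\
\ge\ F(X,Z_e)+u(0)^*A^-u(0)-u(\ell)^*A^+u(\ell).
\end{multline}
\end{proposition}

\begin{proof}
Put $A(x)=A^-+r\int_0^x|u|^{2r-2}uu^*dy$. It increases from $A^-$ to $A^+$,
so $-I\le A(x)\le I$. We have
$$
(u^*Au)'=2\operatorname{Re}(u^*Au')+r|u|^{2r+2},\qquad
\big(\Tr J(A)\big)'=r|u|^{2r-2}\,u^*m(A)u .
$$
Since $I-A^2=m(A)^r$, it follows that
\begin{equation}\label{square}
|u'|^2+|u|^2-|u|^{2r+2}=|u'+Au|^2+\big(\Tr J(A)-u^*Au\big)'+R,
\end{equation}
where
$$
R=(r-1)|u|^{2r+2}+u^*m(A)^ru-r|u|^{2r-2}u^*m(A)u .
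$$
At a given point, let $m_i\ge0$ be the eigenvalues of $m(A)$, let $c_i$ be
the components of $u$ in a corresponding orthonormal basis, and let
$t=|u|^2$. By the convexity of $s\mapsto s^r$,
$$
R=\sum_i|c_i|^2\big(m_i^r-t^r-rt^{r-1}(m_i-t)\big)\ge0 .
$$
Integrating \eqref{square} gives \eqref{edgebound}.
\end{proof}

\begin{remark}
For $n=1$, equality holds in \eqref{edgebound} for every piece of soliton
$u=\phi(\cdot+\xi)$, with $A(x)=\tanh(r(x+\xi))$. So among functions with
the same mass and the same end values, that piece minimizes the action, as
in \cite{acfn}. For general $n$ we need only the lower bound, and not a
minimizer.
\end{remark}

\section{The finite-dimensional problem}\label{finite}

We must now choose the matrices $X$ on all the edges so that the vertex
terms in \eqref{edgebound} cancel and the sum of the reduced actions is
large. We first collect the properties of $F$.

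\begin{lemma}\label{propF}
{\rm (i)} $F(\cdot,Z)$ is even and concave. In particular, $F(X,Z)\le
F(0,Z)$.

{\rm (ii)} Let $Z_1,\dots,Z_k\ge0$ have sum $N\le2I$. Set $A_0=-N/2$,
$A_i=A_{i-1}+Z_i$ and $X_i=(A_{i-1}+A_i)/2$. Then $\sum_iF(X_i,Z_i)=F(0,N)$.

{\rm (iii)} If $Z_1,Z_2\ge0$ and $Z_1+Z_2\le2I$, then $F(0,Z_1+Z_2)\le
F(0,Z_1)+F(0,Z_2)$.
\end{lemma}

\begin{proof}
The domain of $F(\cdot,Z)$ is convex and symmetric. Since $Z\ge0$, (i)
follows from the integral in \eqref{F} and point 3 of Section \ref{setting}.
In (ii) all the $A_i$ lie between $-N/2$ and $N/2$, and the sum telescopes.
Finally, (iii) follows from (ii) and (i).
\end{proof}

Let $\Gamma$ be a finite multigraph with oriented edges and a distinguished
vertex $o$. For the sake of the induction, we place masses on the vertices
too.

\begin{definition}
Let matrices $Z_e\ge0$ and $Z_v\ge0$ be given on the edges and on the
vertices of $\Gamma$. A {\em flow} is a family of Hermitian matrices $X_e$
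such that $A_e^\pm:=X_e\pm Z_e/2$ lie between $-I$ and $I$, and
\begin{equation}\label{flow}
\sum_{e\ \mathrm{leaving}\ v}A_e^-\ -\sum_{e\ \mathrm{entering}\ v}A_e^+
\ =\ Z_v\qquad\text{for every }v\ne o .
\end{equation}
\end{definition}

Reversing an edge amounts to replacing $X_e$ by $-X_e$, so the orientation
is immaterial.

\begin{proposition}\label{ears}
Let $\Gamma$ be connected and have no bridge, and assume that
$Z:=\sum_eZ_e+\sum_vZ_v\le2I$. Then there is a flow such that
\begin{equation}\label{goal}
\sum_eF(X_e,Z_e)+\sum_vF(0,Z_v)\ \ge\ F(0,Z).
\end{equation}
\end{proposition}

\begin{proof}
We build $\Gamma$ from $o$ and argue by induction on the number of ears. If
there is none, \eqref{goal} is an equality. Otherwise, $\Gamma$ is obtained
from a graph $\Gamma'$ by adding an ear $P$, which we orient from its
endpoint $x$ to its endpoint $y$. Let $N$ be the total mass of the edges and
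of the interior vertices of $P$.

Apply Lemma \ref{propF}(ii) to these masses, in the order in which they are
met along $P$. This defines $X_e$ on the edges of $P$, in such a way that
\eqref{flow} holds at the interior vertices. The first edge has $A^-=-N/2$
and the last one has $A^+=N/2$. Thus $P$ contributes $-N/2$ to the left-hand
side of \eqref{flow} at each of its two ends. Using Lemma \ref{propF}(i) at
the interior vertices, we get
\begin{equation}\label{onear}
\sum_{e\subset P}F(X_e,Z_e)+\sum_{v\ \mathrm{interior\ to}\ P}F(0,Z_v)
\ \ge\ F(0,N).
\end{equation}

Next, consider $\Gamma'$ with its own masses, except that $Z_x$ is replaced
by $Z_x+N$. The total mass is still $Z$. The induction hypothesis and Lemma
\ref{propF}(iii) provide a flow $X^x$ for these masses, with
\begin{equation}\label{onrest}
\sum_{e\subset\Gamma'}F(X^x_e,Z_e)+\sum_{v\in\Gamma'}F(0,Z_v)+F(0,N)
\ \ge\ F(0,Z).
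\end{equation}
Placing $N$ at $y$ instead gives a flow $X^y$ with the same property. On
$\Gamma'$ we set $X_e=(X_e^x+X_e^y)/2$. The bounds on $A_e^\pm$ are
preserved, and so is \eqref{onrest}, by concavity. This average satisfies
\eqref{flow} with an additional $N/2$ at each end of $P$, which is cancelled
by the contribution of $P$. We have therefore defined a flow on $\Gamma$,
and \eqref{goal} follows from \eqref{onear} and \eqref{onrest}.
\end{proof}

\section{The bound on every eigenvalue}\label{single}

\noindent
{\em Proof of Theorem 1'.} Let $\mathcal E$ be the finite set of edges on
which $u\not\equiv0$. Let $\mathcal V$ be the set of Kirchhoff vertices all
of whose edges belong to $\mathcal E$. At all other vertices $u$ vanishes,
and we merge them into a single vertex $o$. Call $\Gamma$ the multigraph
with edges $\mathcal E$ and vertices $\mathcal V\cup\{o\}$.

Every nonempty set $U\subset\mathcal V$ is joined to its complement by at
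least two edges. Otherwise, the removal of one edge from $\G$ would leave a
compact component with all its vertices in $U$, contrary to (H). Hence
$\Gamma$ is connected and has no bridge.

Apply Proposition \ref{ears} with the mass matrices $Z_e$ of $u$ and with
$Z_v=0$, and add up \eqref{edgebound} over the edges. The vertex terms
cancel at every $v\in\mathcal V$ by \eqref{flow}, and vanish at $o$ because
$u$ does. Thus
$$
S(u)\ \ge\ \sum_eF(X_e,Z_e)\ \ge\ F(0,2I)\ =\ nb .
$$
\qed

\medskip
\noindent
{\em Proof of Theorem 1.} First let $\gamma>1/2$, and assume that
$E_n<-\kappa^2$ with $\kappa>0$. Multiplying all lengths by $\kappa$ and $V$
by $\kappa^{-2}$ multiplies $\int V^p$ by $\kappa^{-2\gamma}$. So we may
take $\kappa=1$, and we have to show that
\begin{equation}\label{target}
\max\{n-d/2,\ n/2\}\ \le\ L_\gamma\int_\G V^pdx .
\end{equation}
There is an $n$-dimensional space $Y\subset\D$ on which the form
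$h[f]+\|f\|_2^2$ is negative definite.

Suppose that $\G$ satisfies (H), and let $u$ be the basis of $Y$ given by
Lemma \ref{lewis}. Summing over its components gives
$\int(|u'|^2+|u|^2)\le\int V|u|^2$. By Theorem 1' and \eqref{young},
$$
nb\ \le\ S(u)\ \le\ \int_\G\big(V|u|^2-|u|^{2r+2}\big)dx\ \le\
D\int_\G V^pdx .
$$
This is \eqref{target} with $d=0$.

For general $\G$ we reduce to this case in two ways. First, replace each
edge by two parallel copies with the same potential. The new graph satisfies
(H), since it remains connected when one edge is removed. Copying the
functions of $Y$ doubles both $h[f]$ and $\|f\|_2^2$, while $\int V^p$ is
doubled as well. Hence $n\le2L_\gamma\int V^p$.

Second, if $d<\infty$, attach $d$ halflines so that (H) holds, and put the
potential $V_0$ on each of them. On a halfline attached at $v$, extend $f\in
Y$ by the half-soliton $f(v)\phi$. Since $\phi'(0)=0$,
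$$
\int_0^\infty\big(\phi'^2+\phi^2-V_0\phi^2\big)dx=0 .
$$
So the form is unchanged. As $Y$ is finite-dimensional, it remains negative
definite when $\phi$ is cut off far from $v$. By \eqref{V0} we obtain $n\le
L_\gamma\int V^p+d/2$, and \eqref{target} is proved.

For $\gamma=1/2$, take $V$ bounded and supported on finitely many edges, and
let $\gamma\downarrow1/2$ in \eqref{main}. A general $V\in L^1$ is an
increasing limit of such potentials, and the $E_n$ converge by their
definition.

It remains to prove optimality. Let $k=\min\{n,d\}$. Choose the tips of $k$
terminal edges and $n-k$ distinct interior points of edges, with fixed
disjoint neighbourhoods. In each neighbourhood put the potential
$\lambda^2V_0(\lambda x)$, where $x$ is the distance from the chosen point.
Cutting off $\phi(\lambda x)$ yields $n$ trial functions with disjoint
supports. As $\lambda\to\infty$ they give
$$
|E_n|\ge\lambda^2(1-o(1)),\qquad\text{while}\qquad
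L_\gamma\int_\G V^pdx\le\lambda^{2\gamma}(n-k/2).
$$
For $\gamma=1/2$, use instead narrow wells of integral $\lambda$ at the tips
and $2\lambda$ at the interior points, with the trial functions $e^{-\lambda
x}$. \qed

\section{Sums of eigenvalues on trees}\label{trees}

We compare two copies of a tree with a family of matrix problems on an
interval, and then join the members of this family along a line. Oriented
bonds with unitary matrices at the vertices are a standard way to describe
quantum graphs \cite{ks}. What matters here is the choice of the matrices.

Until the proof of Theorem 2, $\T$ is a finite tree whose edges all have
length $\delta$, and whose Dirichlet vertices are exactly its leaves. The
potential $V\ge0$ is bounded and acts on $\C^\mu$. Each edge gives two
oriented {\em bonds} $c$ and $\bar c$, and $\mathcal B$ is the set of all
bonds. For a function $f$ on $\T$, we write $f_c(x)$ for its value on the
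bond $c$ at distance $x\in[0,\delta]$ from the origin of $c$.

At a vertex $v$ of degree $k\ge2$, number the outgoing bonds
$c_1,\dots,c_k$, and consider the orthonormal bases of $\C^2$
$$
\alpha_{c_j}=\Big(\cos\frac{\pi j}k,\ \sin\frac{\pi j}k\Big)^T,\qquad
\beta_{c_j}=\Big(-\sin\frac{\pi j}k,\ \cos\frac{\pi j}k\Big)^T .
$$
Since $\sum_je^{2\pi ij/k}=0$, for every $z\in\C^2$ we have
$$
\sum_j|\alpha_{c_j}^*z|^2=\frac k2|z|^2=\sum_j|\beta_{c_j}^*z|^2 .
$$
Hence there is a unitary $k\times k$ matrix $U_v$ such that
\begin{equation}\label{frame}
(\alpha_{c_j}^*z)_j=U_v\,(\beta_{c_j}^*z)_j\qquad\text{for all }z\in\C^2 .
\end{equation}
At a leaf we take any orthonormal basis $\alpha_c,\beta_c$, and $U_v=1$.

Define a unitary operator $U$ on $(\C^\mu)^{\mathcal B}$ by
$(Uy)_{c_i}=\sum_j(U_v)_{ij}\,y_{\bar c_j}$ at each vertex $v$. Let
$W(x)=\bigoplus_{c\in\mathcal B}V_c(x)$, so that
\begin{equation}\label{Wnorm}
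\int_0^\delta\Tr W^{\gamma+1/2}dx=2\int_\T\Tr V^{\gamma+1/2}dx .
\end{equation}
For $\theta\in\R$, let $H_\theta$ be the operator associated with the form
$$
\int_0^\delta\big(|g'|^2-g^*Wg\big)dx,\qquad
g\in H^1\big([0,\delta];(\C^\mu)^{\mathcal B}\big),\quad
g(0)=e^{i\theta}Ug(\delta).
$$
We denote by $\Sigma(H_\theta)$ and $\Sigma(\T)$ the sums
$\sum_n|E_n|^\gamma$ for $H_\theta$ and for the operator on the tree.

\begin{proposition}\label{embed}
$\Sigma(H_\theta)\ge2\,\Sigma(\T)$ for every $\theta$.
\end{proposition}

\begin{proof}
We choose unitary $2\times2$ matrices $R_v$ such that, for every bond $c$
from $v$ to $w$,
\begin{equation}\label{gauge}
R_w\alpha_{\bar c}=e^{i\theta}R_v\beta_c,\qquad
R_v\alpha_c=e^{i\theta}R_w\beta_{\bar c}.
\end{equation}
These conditions are the same for $c$ and $\bar c$. Given $R_v$, they
determine a unique unitary $R_w$. Since $\T$ has no cycle, they can be
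solved recursively starting from any vertex.

Set $\xi_c=R_v\alpha_c$, where $v$ is the origin of $c$. By \eqref{gauge},
$\xi_{\bar c}=e^{i\theta}R_v\beta_c$, so $\xi_c,\xi_{\bar c}$ is an
orthonormal basis of $\C^2$. Given a test function
$f:\T\to\C^2\otimes\C^\mu$, define
$$
g_c(x)=\xi_c^*f_c(x)\in\C^\mu ,
$$
where $\xi_c^*$ acts on the first factor. The map $f\mapsto g$ preserves the
$L^2$-norm, the kinetic energy and the potential energy, the potential on
the tree being $I\otimes V$.

Let $v$ be a vertex and $z=R_v^*f(v)$. For every bond $c$ leaving $v$,
$$
g_c(0)=\alpha_c^*z,\qquad e^{i\theta}g_{\bar c}(\delta)=\beta_c^*z .
$$
By \eqref{frame}, and because $z=0$ at the leaves,
$g(0)=e^{i\theta}Ug(\delta)$. Thus the form of two copies of the operator on
$\T$ is a restriction of the form of $H_\theta$. The min-max principle
concludes the proof.
\end{proof}

\begin{proposition}\label{unroll}
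Let $\nu=\mu|\mathcal B|$. For $k\ge1$ and $\Theta=\{2\pi j/k:0\le j<k\}$,
$$
\sum_{\theta\in\Theta}\Sigma(H_\theta)\ \le\
k\,\Lambda_\gamma(\R)\int_0^\delta\Tr W^{\gamma+1/2}dx
+\nu\,\|V\|_\infty^\gamma .
$$
\end{proposition}

\begin{proof}
Let $g_\theta$ be in the form domain of $H_\theta$, for each
$\theta\in\Theta$. For $x\in[0,\delta]$ and $0\le j<k$, set
$$
y(x+j\delta)=k^{-1/2}\sum_{\theta\in\Theta}(e^{i\theta}U)^{-j}g_\theta(x),
\qquad \widetilde W(x+j\delta)=U^{-j}W(x)U^j .
$$
The boundary conditions show that $y\in H^1([0,k\delta])$ and that
$y(k\delta)=U^{-k}y(0)$. Since $\sum_je^{ij(\theta-\theta')}=0$ for distinct
$\theta,\theta'\in\Theta$, the map $(g_\theta)\mapsto y$ is isometric. For
the same reason, it carries the form of $\bigoplus_\theta H_\theta$ into
$\int_0^{k\delta}(|y'|^2-y^*\widetilde Wy)dx$.

The condition $y(0)=0$ has codimension at most $\nu$. Under this condition,
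$y$ extends by zero to a test function on $\R$. Extending $\widetilde W$ by
zero too, we get
$$
E_n\Big(-\frac{d^2}{dx^2}-\widetilde W\Big)\ \le\
E_{n+\nu}\Big(\bigoplus_\theta H_\theta\Big)\qquad(n\ge1).
$$
Each of the first $\nu$ eigenvalues of the direct sum is at least
$-\|V\|_\infty$. To conclude, apply \eqref{LT} on the line to $\widetilde
W$.
\end{proof}

\noindent
{\em Proof of Theorem 2.} For a finite tree as above, Propositions
\ref{embed} and \ref{unroll} and formula \eqref{Wnorm} give
$$
2k\,\Sigma(\T)\ \le\ 2k\,\Lambda_\gamma(\R)\int_\T\Tr V^{\gamma+1/2}dx
+\nu\,\|V\|_\infty^\gamma .
$$
Dividing by $2k$ and letting $k\to\infty$ proves \eqref{LT} with the
constant $\Lambda_\gamma(\R)$.

Now let $\T$ be any tree with no terminal edge. Any finite number of the
$E_n$ are simultaneously approximated by the eigenvalues of $h$ restricted
to a finite-dimensional space $Y\subset\D$, so it is enough to estimate the
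latter. The functions in $Y$ are supported in a finite subtree. They vanish
at its leaves, because each such leaf is either a Dirichlet vertex of $\T$
or the endpoint of a further edge. The eigenvalues on $Y$ and $\int\Tr
V^{\gamma+1/2}$ change arbitrarily little if we truncate $V$ at a large
height and stretch the edges slightly, so as to make their lengths rational.
After subdividing the edges we are in the previous case. Hence
$\Lambda_\gamma(\T)\le\Lambda_\gamma(\R)$.

Conversely, a finite family of test functions on $\R$, together with the
potential on their supports, can be rescaled to fit inside one edge of $\T$.
Since \eqref{LT} is scale invariant,
$\Lambda_\gamma(\T)\ge\Lambda_\gamma(\R)$, and the same inequality holds for
the scalar constants. The remaining assertions follow from point 2 of
Section \ref{setting}. \qed

\end{document}
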